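\documentclass[aps,prb,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp phase boundary and quasi-polynomial lifetime of the kicked Ising time crystal at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao, Potter, Potirniche and Vishwanath [arXiv:2109.07485] argue that their kicked Ising chain is a discrete time crystal when the pulse error $\epsilon$ is below the coupling disorder $\delta J$. They leave the extent of the phase to numerics. We determine it rigorously in the limit of small coupling $J$, with $\epsilon/J$ and $\delta J/J$ fixed. The boundary is $\epsilon_c=2\exp(\E\log J_i)$, which is close to $2J$ however weak the disorder. Below it, the infinite-temperature subharmonic response converges to a positive plateau and stays there for $\exp[c\log^2(1/J)/\log\log(1/J)]$ periods. A positive density of spins then oscillates for every initial state. Above it, the response tends to zero at all late times. The results are uniform in system size and boundary conditions, and assume nothing about level statistics or the size of the localization length. We do not prove an infinite lifetime.
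\end{abstract}

\maketitle

Yao, Potter, Potirniche and Vishwanath (YPPV)~\cite{yppv} put forward the Floquet unitary
\begin{equation}
U=e^{-i\sum_i(J_i\sigma^z_i\sigma^z_{i+1}+B_i\sigma^z_i)}\,e^{-i(\frac\pi2-\epsilon)\sum_i\sigma^x_i}
\label{eq:model}
\end{equation}
as an experimentally accessible form of the many-body localized (MBL) discrete time crystal (DTC)~\cite{khemani16,else16}. The fields $B_i$ are uniform on $[0,2\pi]$, the couplings $J_i$ are uniform on $[J-\delta J,J+\delta J]$, and all are independent.

Khemani, Moessner and Sondhi (KMS)~\cite{kms} disputed this identification. They observed that at small $J$ and $\epsilon$ the model is close to a free transverse-field Ising chain with a long localization length. They attributed the numerical plateau to finite size and to edges, and predicted that interactions destroy it. In their reply~\cite{reply}, YPPV gave a physical argument for a DTC when $\epsilon\lesssim\delta J$, based on the stability of strictly localized models. For the rest of the phase diagram they relied on simulations of short chains. The three points at which they simulate the dynamics with $\delta J=0.2J$ all have $\epsilon>\delta J$.

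Existing theorems do not reach the disputed regime. The proofs of MBL in Refs.~\cite{imbrie,dhh} treat small perturbations of a classical Hamiltonian and assume limited level attraction. The unconditional results of Refs.~\cite{dghp,dhmp,mll} also start from a classical limit, which for Eq.~\eqref{eq:model} would mean $\epsilon\ll\delta J$. Prethermal theorems~\cite{adhh,ebn17} supply an emergent Ising symmetry, but do not preserve $\sigma^z$ at infinite temperature. The work closest to ours in method is by De Roeck, Huveneers and Pro\'sniak~\cite{dhp}, who proved superpolynomial decorrelation times for a classical anharmonic chain away from the atomic limit. From them we take the strategy of bounding sums of single-particle frequencies from below and then expanding around the Anderson insulator.

\vspace{2mm}
We establish three facts for $J\to0$.
\begin{itemize}
\item The time-crystalline regime is $\epsilon<2\exp(\E\log J_i)$. For $\delta J=0.2J$ this reads $\epsilon<1.98\ldots J$, about ten times $\delta J$. The gain is unbounded as $\delta J/J$ decreases.
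\item Throughout this regime the plateau has a positive limit that does not depend on system size or boundary conditions. It outlives every power of $1/J$.
\item The boundary is sharp: beyond it the plateau tends to zero.
\end{itemize}

{\bf Extent of the time-crystalline regime}---Fix $d=\delta J/J\in(0,1)$ and $\lambda=\epsilon/J>0$, and put
\[
j_i=J_i/J,\qquad \lambda_c=2\exp(\E\log j_0),\qquad \ell=\log(1/J).
\]
The chain may be infinite, open or periodic, provided it contains the sites $|i|\le2\ell^4$. To test rigidity, we allow $U$ to be replaced by $Ue^{-iJ^2V'}e^{-iJ^2V''}$. Each of $V'$ and $V''$ is a sum of Hermitian terms of norm at most one on disjoint nearest-neighbor bonds. These terms need no symmetry, and may depend on $J$ and on the disorder.

Let $\|\cdot\|$ be the operator norm. Let $\langle O,O'\rangle$ be the normalized trace of $O^\dagger O'$, with norm $\|\cdot\|_2$. With $\sigma_0^z(t)=U^{-t}\sigma_0^zU^t$, the autocorrelator of Ref.~\cite{reply} is $A(t)=(-1)^t\langle\sigma^z_0(t),\sigma^z_0\rangle$. We measure its plateau by the subharmonic Fourier peak over $T$ periods,
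\begin{equation}
\A_T=\frac1{T^2}\sum_{t,t'=0}^{T-1}A(t-t')=\|\bar\sigma_T\|_2^2,\qquad
\bar\sigma_T=\frac1T\sum_{t=0}^{T-1}(-1)^t\sigma^z_0(t).
\end{equation}
We compare it with the plateau of an infinite static chain,
\begin{equation}
H=\sum_i\big(j_i\sigma^z_i\sigma^z_{i+1}-\lambda\cos B_i\,\sigma^x_i\big),\qquad
\bar Z_s=\frac1s\int_0^se^{iHu}\sigma_0^ze^{-iHu}du,\qquad
\A(\lambda)=\lim_{s\to\infty}\E\|\bar Z_s\|_2^2 .
\label{eq:H}
\end{equation}
This limit and $\A_\infty=\lim_T\A_T$ exist by the mean ergodic theorem.

\begin{theorem}
Let $\lambda\ne\lambda_c$. There is $c>0$ such that, with $T_*=\exp(c\,\ell^2/\log\ell)$, the following hold as $J\to0$, uniformly in the length, the boundary conditions, $V'$ and $V''$.
\begin{enumerate}
\item[(i)] If $JT\to\infty$ and $T\le T_*$, then $\E\A_T\to\A(\lambda)$.
\item[(ii)] If $\lambda<\lambda_c$, then $\A(\lambda)>0$. Moreover, for every $\eta>0$ there is $\kappa>0$ such that, for all small $J$, with probability at least $\kappa$,
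\[
\|\sigma^z_0(t)-(-1)^t\sigma_0^z\|\le\eta\qquad\text{for all }0\le t\le T_*.
\]
\item[(iii)] If $\lambda>\lambda_c$, then $\A(\lambda)=0$, and $\E\A_T\to0$ whenever $JT\to\infty$, including $T=\infty$.
\end{enumerate}
\end{theorem}

Up to signs, $H$ is the leading-order Hamiltonian written down by KMS (see also Ref.~\cite{google}). Its critical point $\lambda_c$ is well known~\cite{pfeuty,fisher}, and the order of its excited states is a standard physical picture~\cite{huse,pekker}. Our contribution is a proof that the driven, interacting chain obeys this boundary far beyond any perturbative time scale. Below, the positive constants $C$ and $c$ depend only on $d$ and $\lambda$, and may change from line to line.

We first change frame. Let $X=\prod_i\sigma^x_i$ and $D=e^{-i\sum_iB_i\sigma^z_i/2}$. Since $DX=XD^\dagger$, the unitary $D^\dagger UD$ equals, up to a phase,
\begin{equation}
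Xe^{-iJH_1}e^{-iJH_2}e^{-iJ^2V'}e^{-iJ^2V''},\qquad
H_1=\sum_ij_i\sigma_i^z\sigma^z_{i+1},\quad
H_2=-\lambda\sum_i(\cos B_i\,\sigma_i^x-\sin B_i\,\sigma_i^y),
\label{eq:frame}
\end{equation}
with new $V',V''$ of the same kind. As $D$ commutes with $\sigma^z_0$, we may take $U$ to be Eq.~\eqref{eq:frame}. Call an operator even or odd if it commutes or anticommutes with $X$. The even part of $H_1+H_2$ is $H$.

\vspace{2mm}
{\bf Localization and absence of resonances in the static chain}---Let $\Lambda=\{-n,\dots,n\}$, and let $H_\Lambda$ consist of the terms of $H$ inside $\Lambda$. When $\lambda<\lambda_c$ we also drop the transverse fields at $\pm n$. The Jordan--Wigner operators
\[
a_i^-=\Big(\prod_{-n\le i'<i}\sigma^x_{i'}\Big)\sigma_i^z,\qquad a_i^+=\Big(\prod_{-n\le i'<i}\sigma^x_{i'}\Big)\sigma_i^y
\]
satisfy $\sigma_i^x=ia_i^-a_i^+$ and $\sigma_i^z\sigma^z_{i+1}=ia_i^+a_{i+1}^-$. For $\lambda<\lambda_c$ the two outermost Majoranas decouple. This leaves $N=4n$ coupled Majoranas, against $N=4n+2$ for $\lambda>\lambda_c$. Renaming them $a_1,\dots,a_N$ and adjusting their signs gives
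\[
H_\Lambda=\sum_{x\text{ odd},\,y\text{ even}}h_{xy}\,ia_xa_y .
\]
Here $h$ is symmetric and tridiagonal, with zero diagonal and independent entries $h_{x,x+1}=g_x>0$.

Write $p_i=g_{2i-1}$ and $q_i=g_{2i}$. The pair $(p,q)$ is distributed as $(j,\lambda|\cos B|)$ for $\lambda<\lambda_c$, and in the opposite order for $\lambda>\lambda_c$. Since $\E\log|\cos B|=-\log2$, in both cases
\[
\E\log p>\E\log q .
\]
For some constant $g_*\ge1$ and every measurable set $S$,
\begin{equation}
g_x\le g_*,\qquad \E g_x^{-1/2}\le C,\qquad \PP(\log g_x\in S)\le C|S|^{1/2}.
\label{eq:law}
\end{equation}
The last bound holds because $\log j$ has a bounded density and $\log|\cos B|$ has density at most $C|u|^{-1/2}$ at $u$.

The eigenvalues of $h$ are simple and equal $\pm E_k$, with $0<E_1<\dots<E_{N/2}$. The normalized eigenvectors $\varphi_{\pm k}$ differ by a sign on the even sites. Define the center $x_k$ of mode $k$ as a median of $\varphi_k(x)^2$.

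\begin{prop}\label{p:one}
There are $b,c>0$ such that, for large $n$, the following event $\G_n$ has probability at least $1-1/n$.
\begin{enumerate}
\item[(D)] $|\sum_k\nu_kE_k|\ge N^{-b|\nu|}$ for all nonzero $\nu\in\{0,\pm1\}^{N/2}$, where $|\nu|=\sum_k|\nu_k|$.
\item[(L)] $\|\varphi_k\mathbf 1_{|x-x_k|>r}\|\le e^{-cr}$ for all $k$ and all $r\ge\log^2N$.
\end{enumerate}
For $\lambda<\lambda_c$ the same holds conditionally on $|\cos B_0|\le\beta$, uniformly in $0<\beta\le1/2$.
\end{prop}

The conditioning changes the law of one $q_i$. It lowers the positive moments of this variable and keeps the density of its logarithm bounded uniformly in $\beta$. We never use its negative moments, so one proof covers both statements.

\paragraph{A counting estimate:}
Put $\partial_x=\partial/\partial\log g_x$. Let $F$ be a sum of $m$ eigenvalues, labeled by rank, of $h$ or of its restriction to an interval. Then $F$ is analytic in the $g_x$. It is an eigenvalue of the $m$-fold Kronecker sum of that matrix, whose characteristic polynomial has degree at most $N^m$ in $g_x$. Hence, with the other entries fixed, all but finitely many values of $F$ are taken at most $N^m$ times. By the change-of-variables formula, the set of $\log g_x$ where $|F-e|\le\delta$ and $|\partial_xF|\ge a$ has measure at most $2\delta N^m/a$. So for every real $e$,
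\begin{equation}
\PP(|F-e|\le\delta,\ |\partial_xF|\ge a)\le C(N^m\delta/a)^{1/2}.
\label{eq:count}
\end{equation}

\paragraph{Level spacing:}
Let $\Delta$ be the smallest distance between eigenvalues of $h$. The block of $h$ that joins odd to even sites is bidiagonal. The nonzero entries of its inverse have modulus $p_k^{-1}\prod_{l=i}^{k-1}(q_l/p_l)$. For small $\alpha>0$ we have $\E(q/p)^\alpha<1$. Thus $\E E_1^{-\alpha}\le CN^2$, and $\PP(E_1<u)\le CN^2u^\alpha$.

Each eigenvalue $F$ of a restriction of $h$ is homogeneous of degree one, so $\sum_x\partial_xF=F$. If $F\ge u$, then some $|\partial_xF|\ge u/N$. By Eq.~\eqref{eq:count}, the restriction has an eigenvalue $F\ge u$ within $\delta$ of a given number with probability at most $CN^3(\delta/u)^{1/2}$.

In one dimension such a bound controls spacings~\cite{klopp,shirley}. Suppose an interval $I\subset[u,\infty)$ of length $\delta$ contains two eigenvalues of $h$. By Cauchy interlacing, for each site $x$ one of the restrictions $h_{<x}$, $h_{>x}$ has an eigenvalue in $I$. For $x=1$ it must be $h_{>x}$. Take the largest $x$ for which $h_{>x}$ has one. Then $h_{\le x}$ has one too, and these two matrices are independent. Summing over $x$ and over the eigenvalues of $h_{\le x}$ bounds the probability by $CN^5(\delta/u)^{1/2}$. With $u=\sqrt\delta$ we obtain, for a suitable $b_1$,
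\begin{equation}
\PP(\Delta<N^{-b_1})\le\frac1{2N}.
\label{eq:gap}
\end{equation}

\paragraph{Many-mode resonances:}
Let $F=\sum_k\nu_kE_k$ with $|\nu|=m$. The key step is the deterministic bound
\begin{equation}
\max_x|\partial_xF|\ge\Delta^{2m-1}(CN)^{-m}.
\label{eq:grad}
\end{equation}
To prove it, set $K=\sum_k\nu_k(\varphi_k\varphi_k^T-\varphi_{-k}\varphi_{-k}^T)$. This symmetric matrix commutes with $h$ and vanishes when $y-x$ is even. First-order perturbation theory gives $\partial_xF=g_xK_{x,x+1}$.

For $x<y$ define $\hat K_{xy}=g_x\cdots g_{y-1}K_{xy}$, and put $\hat K_{0y}=0$. Multiplying $(hK)_{xy}=(Kh)_{xy}$ by $g_x\cdots g_{y-1}$ gives, for $x+2\le y<N$,
\[
\hat K_{x,y+1}=\hat K_{x-1,y}+g_x^2\hat K_{x+1,y}-g_{y-1}^2\hat K_{x,y-1}.
\]
Iterate this along a diagonal down to $x=1$. The numbers $M_l=\max_x|\hat K_{x,x+l}|$ then obey $M_{l+2}\le2Ng_*^2M_l$, and $M_1=\max_x|\partial_xF|$.

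Now expand $\tr(h^lK)$ over the at most $N2^l$ paths of length $l$. A path from $x$ to $y$ crosses every link between them, so it contributes at most $g_*^l|\hat K_{xy}|$. Therefore
\[
|\tr(h^lK)|\le(CN)^mM_1\qquad\text{for odd }l\le2m-1 .
\]
Choose $k_0$ with $\nu_{k_0}\neq0$, and let $f(E)=E\prod_k(E^2-E_k^2)$, where the product runs over the other $m-1$ modes with $\nu_k\ne0$. The absolute values of the coefficients of $f$ sum to at most $C^m$. On the other hand $|\tr(f(h)K)|=2|f(E_{k_0})|\ge\Delta^{2m-1}$. This proves Eq.~\eqref{eq:grad}.

When $\Delta\ge N^{-b_1}$, the right side of Eq.~\eqref{eq:grad} is at least $N^{-b_2m}$ for some $b_2$. There are at most $N^m$ vectors $\nu$ with $|\nu|=m$. By Eq.~\eqref{eq:count}, the probability that $\Delta\ge N^{-b_1}$ and (D) fails is at most
\[
\sum_{m\ge1}CN^{m+1}N^{(1+b_2-b)m/2}.
\]
This is below $1/(2N)$ for large $b$.

\paragraph{Transfer matrices:}
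Localization in chains of this type is known~\cite{chapman,shapiro}. We derive the form we need, which must hold down to zero energy and under the conditioning.

For an eigenvector $\varphi$ of energy $E>0$, put $y=E^2\in[0,4g_*^2]$ and $\psi_i=\big(\varphi(2i-1),\,Eq_{i-1}\varphi(2i-2)\big)$. The eigenvalue equation becomes $\psi_{i+1}=\Phi_i\psi_i$, where
\[
\Phi_i=\frac1{p_iq_i}\begin{pmatrix}y-p_i^2&-1\\ yq_i^2&-q_i^2\end{pmatrix},\qquad\det\Phi_i=1 .
\]
The norms of $\Phi_i^{\pm1}$ and $d\Phi_i/dy$ are at most $\Gamma_i=C/(p_iq_i)$. We claim that for some $\alpha\in(0,1/4]$ and $\theta<1$, the unconditioned matrices satisfy
\begin{equation}
\E\|\Phi_l\cdots\Phi_1w\|^{-\alpha}\le C\theta^l
\label{eq:neg}
\end{equation}
for all unit vectors $w$ and all $y\in[0,4g_*^2]$.

We first show that for each $y$ there is an $l$ with $\inf_w\E\log\|\Phi_l\cdots\Phi_1w\|>0$. For $y>0$ we use Furstenberg's theorem~\cite{bl}. It states that if i.i.d.\ matrices in $SL_2(\mathbb R)$ have $\E\log\|\Phi\|<\infty$, and their support generates a noncompact group preserving no finite set of lines, then $l^{-1}\E\log\|\Phi_l\cdots\Phi_1w\|$ tends to a positive constant uniformly in $w$. Here the group contains $\Phi(p,q)\Phi(p,q')^{-1}=\mathrm{diag}(q'/q,q/q')$. So it is noncompact, and a finite invariant set could contain only the axes. For $p^2\ne y$, neither axis is mapped to an axis.

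For $y=0$ the matrices are triangular. The first component of $\Phi_l\cdots\Phi_1w$ is
\[
\pm\,p_1^{-2}\,(w_1p_1^2+w_2S)\prod_{i\le l}(p_i/q_i),
\]
where $S\ge1$ is independent of $p_1$. The vector $(w_1,w_2S)$ has norm at least one. Hence the event $|w_1p_1^2+w_2S|\le\delta<1/4$ either is empty or confines $p_1^2$ to an interval of length $C\delta$. Its probability is at most $C\delta^c$. The expected logarithm is therefore at least $l\,\E\log(p/q)-C$, which is positive for large $l$.

For such an $l$, the inequality $e^{-x}\le1-x+x^2e^{|x|}$ and Eq.~\eqref{eq:law} give $\sup_w\E\|\Phi_l\cdots\Phi_1w\|^{-\alpha}<1$ for small $\alpha$. By dominated convergence this persists for nearby $y$. It iterates by independence, and it persists for smaller $\alpha$ by Jensen's inequality. A finite cover of $[0,4g_*^2]$ yields Eq.~\eqref{eq:neg}.

\paragraph{Decay of the eigenvectors:}
Consider a block of $K_1l$ consecutive transfer matrices, with product $\Phi_-$, followed by $l$ more, with product $\Phi_+$. Fix a unit vector $w$ and define
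\[
Q(y)=\frac{\|\Phi_-w\|+\|\Phi_+\|}{\|\Phi_+\Phi_-w\|}.
\]
Let $\psi$ be the vector of a normalized eigenfunction at the junction of the two products. Then $\|\psi\|\le CQ(y)$. Indeed, take $v=\Phi_-w$ and $v'=\Phi_+^{-1}w'$, where $w'$ is a unit vector orthogonal to $\Phi_+v$. Since determinants are preserved, $|\psi\wedge v|\le C$, $|\psi\wedge v'|\le C$ and $|v\wedge v'|=\|\Phi_+v\|$. The claim follows from $(v\wedge v')\psi=(\psi\wedge v')v-(\psi\wedge v)v'$.

Independence, Eq.~\eqref{eq:neg} and $\|\Phi_+v\|\ge\|v\|/\|\Phi_+\|$ give $\E Q^\alpha\le C\theta^l+C^l\theta^{K_1l}$. Fixing $K_1$ large, we get $\PP(Q(y)>e^{-c_1l})\le e^{-c_1l}$ for some $c_1>0$, every $y$ and large $l$.

We next make this uniform in $y$. For a suitable $C_1$, the product of the $\Gamma_i$ over the block is at most $e^{C_1l}$, except with probability $e^{-l}$. In that case, changing $y$ by $e^{-3C_1l}$ changes $Q$ by at most a factor two. Take $K_2$ disjoint blocks and a net of values of $y$ with this spacing. The probability that at some net point all the blocks have $Q>e^{-c_1l}$ is at most $Ce^{(3C_1-K_2c_1)l}$. Fix $K_2$ large. Then, except with probability $Ce^{-l}$, for every $y$ one of the blocks has $Q(y)\le2e^{-c_1l}$.

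Every window of $r\ge\log^2N$ sites contains $K_2$ such blocks with $l\ge cr$, all avoiding the conditioned link. The failure probabilities, summed over all windows, are below $1/N$. Outside this event each $\varphi_k$ has, in each window, an index $i$ with $\|\psi_i\|\le Ce^{-cr}$.

Let $P$ project on the sites $x\le2i-2$. Then $\|(h-E_k)P\varphi_k\|\le Ce^{-cr}/\Delta$. The component of $P\varphi_k$ orthogonal to $\varphi_k$ has norm $\|P\varphi_k\|\,\|(1-P)\varphi_k\|$, so
\[
\|P\varphi_k\|\,\|(1-P)\varphi_k\|\le Ce^{-cr}/\Delta^2 .
\]
Apply this to the windows immediately to the left and to the right of $x_k$. The side of the cut containing $x_k$ has weight at least $1/2$. With Eq.~\eqref{eq:gap}, this gives (L) and completes the proof of Proposition~\ref{p:one}. \hfill$\square$

\vspace{2mm}
{\bf Plateau of the static chain}---Define the mode operators
\[
\gamma_k=\sqrt2\sum_{x\text{ odd}}\varphi_k(x)a_x,\qquad
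\gamma_k'=\sqrt2\sum_{x\text{ even}}\varphi_k(x)a_x,\qquad \mu_k=i\gamma_k\gamma_k' ,
\]
so that $H_\Lambda=\sum_kE_k\mu_k$. Products of the operators $\gamma_k\pm i\gamma_k'$ and $\mu_k$, at most one per mode, are eigenoperators of $[H_\Lambda,\cdot\,]$. Their frequencies are $2\sum_k\nu_kE_k$. Under (D), the only polynomials in the modes that commute with $H_\Lambda$ are therefore polynomials in the $\mu_k$.

Let $Z_\Lambda(u)=e^{iH_\Lambda u}\sigma^z_0e^{-iH_\Lambda u}$, and let $O_n$ be its infinite-time average. For $\lambda>\lambda_c$, the operator $\sigma_0^z$ is an odd polynomial in the modes, so $O_n=0$ on $\G_n$.

\paragraph{Locality of the order parameter:}
Shift the labels $x$ so that the link carrying $\sigma_0^x$ joins $x=-1/2$ to $x=1/2$. Then $\sigma_0^z$ commutes with the Majoranas at $x<0$ and anticommutes with those at $x>0$.

Call an operator on $\Lambda$ \emph{$R$-local} if it is odd, commutes with $\gamma_k,\gamma_k'$ for $x_k<-R$, and anticommutes with them for $x_k>R$. For $\lambda<\lambda_c$, the two decoupled Majoranas count as lying at the far left and the far right. Evolution by $H_\Lambda$ preserves $R$-locality.

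Put $\tau=\zeta\prod_{x_k<0}\mu_k$, with $\zeta=\sigma^z_{-n}$ for $\lambda<\lambda_c$ and $\zeta=1$ otherwise. This unitary commutes with $H_\Lambda$. Comparing signs shows that every $R$-local operator equals $\tau$ times a polynomial in the modes with $|x_k|\le R$. On $\G_n$, for $R\ge\log^2N$, there are at most $CR$ such modes, since they are orthonormal and each has at least half its weight in $|x|\le2R$.

\begin{lemma}\label{l:loc}
On $\G_n$, for large $n$:
\begin{enumerate}
\item[(a)] For $R\ge\log^2N$ there is an $R$-local operator $Z^{(R)}$ of norm at most one with $\|Z^{(R)}-\sigma^z_0\|\le CNe^{-cR}$.
\item[(b)] An $(n/2)$-local operator of norm at most two commutes with every Pauli matrix on a site $|i|\ge n/2$, up to an error $e^{-cn}$ in norm.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} (a) By (L), $\sigma_0^z$ satisfies each of the required relations up to $Ce^{-cR}$. Impose them exactly by the commuting contractions $O\mapsto(O\pm\gamma O\gamma)/2$, one for each Majorana mode $\gamma$ with center outside $[-R,R]$. The errors add.

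(b) Expand in modes a Majorana belonging to a spin $|i|\ge n/2$. By (L), the given operator commutes with it (on the left) or anticommutes with it (on the right) up to $e^{-cn}$. A Pauli matrix on the left is a product of such Majoranas. One on the right is an even product of them, or $X$ times an odd product. In each case the signs cancel. \hfill$\square$

\paragraph{Finite-size convergence:}
Take $R=\log^2N$. The operator $Z^{(R)}$ has at most $3^{CR}$ frequency components, each of norm at most one. By (D), its nonzero frequencies are at least $N^{-CR}$ in modulus. Hence, on $\G_n$,
\begin{equation}
\Big\|\frac1s\int_0^sZ_\Lambda(u)\,du-O_n\Big\|\le e^{-c\log^2N}+\frac{e^{C\log^3N}}s .
\label{eq:boxavg}
\end{equation}
Next take $R=n/2$. The terms of $H-H_\Lambda$ act on $\Lambda$ only at the sites $\pm n$, so Lemma~\ref{l:loc} gives
\begin{equation}
\|[H-H_\Lambda,Z_\Lambda(u)]\|\le e^{-cn}\qquad\text{for all }u.
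\label{eq:bdry}
\end{equation}
By Duhamel's formula, $Z_\Lambda(u)$ is within $ue^{-cn}$ of the evolution on the infinite chain. So on $\G_n$, for large $n$,
\begin{equation}
\|\bar Z_s-O_n\|\le1/n\qquad\text{whenever}\quad e^{\log^4n}\le s\le e^{\sqrt n}.
\label{eq:window}
\end{equation}
All these operators have norm at most one, and $\PP(\G_n)\to1$. Therefore
\begin{equation}
\lim_{n\to\infty}\E\|O_n\|_2^2=\A(\lambda).
\label{eq:limit}
\end{equation}
In particular, $\A(\lambda)=0$ for $\lambda>\lambda_c$.

\paragraph{Positivity of the plateau:}
Let $\lambda<\lambda_c$ and $0<\eta<1$. Fix a large $n_0\ge25/\eta$, put $s_0=e^{\log^4n_0}$, and condition on $|\cos B_0|\le\beta=\eta/(5\lambda s_0)$. Since $\|[H,\sigma_0^z]\|\le2\lambda\beta$, we have $\|\bar Z_{s_0}-\sigma_0^z\|\le\eta/5$.

Given $n\ge n_0$, set $n_{i+1}=\min(2n_i,n)$ until $n$ is reached. By Proposition~\ref{p:one}, all the events $\G_{n_i}$ occur with conditional probability at least $1-3/n_0\ge1/2$. The time windows of Eq.~\eqref{eq:window} overlap for consecutive $n_i$, so $\|O_{n_{i+1}}-O_{n_i}\|\le2/n_i$. Summing gives $\|O_n-\sigma_0^z\|\le\eta/5+5/n_0$. Thus, for all $n\ge n_0$,
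\begin{equation}
\PP\big(\G_n\text{ occurs and }\|O_n-\sigma_0^z\|\le2\eta/5\big)\ge\kappa:=\tfrac12\PP(|\cos B_0|\le\beta)>0 .
\label{eq:pos}
\end{equation}
With Eq.~\eqref{eq:limit}, this proves $\A(\lambda)>0$.

\vspace{2mm}
{\bf Survival of period doubling in the interacting chain}---We now show that $O_n$ keeps oscillating under the full unitary $U$.

\begin{prop}\label{p:two}
Let $\lambda<\lambda_c$ and $n=\lceil\ell^4\rceil$. For small $J$, on $\G_n$,
\[
\|U^{-t}O_nU^t-(-1)^tO_n\|\le CJ^{1/2}\qquad\text{for all }|t|\le T_* .
\]
\end{prop}

Put $R=\ell^3$ and $m=\lfloor c_0\ell/\log\ell\rfloor$, with $c_0$ to be fixed below. The proof makes two changes of basis, each to order $m$. The first removes the odd terms, which are nonlocal in the fermions. It is a finite-order version of the construction in Refs.~\cite{vk,ebn17}. The second is a Birkhoff normal form around $H_\Lambda$.

\paragraph{Emergent Ising symmetry:}
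Let $U_\Lambda(z)$ be Eq.~\eqref{eq:frame} on $\Lambda$, with the explicit factors $J$ replaced by a complex variable $z$. We omit the terms of $H_2$, $V'$ and $V''$ that touch the sites $\pm n$.

Call a power series $\sum_{k\ge1}z^kF_k$ \emph{admissible} if each $F_k$ is Hermitian, commutes with $\sigma^z_{\pm n}$, and is a combination of Pauli strings of diameter at most $k$. This class is closed under $i[\cdot,\cdot]$ and under conjugation by $X$. By the Baker--Campbell--Hausdorff formula, a product of exponentials $e^{-iF}$ of admissible series is again of this form. If the norms of the exponents sum to at most $1/50$, the new exponent has norm at most $1/10$.

It follows that $U_\Lambda(z)=Xe^{-iF^{(0)}(z)}$, with $F^{(0)}$ admissible, analytic and bounded by $1/10$ on $|z|\le\rho_0=1/(CN)$. Suppose $F^{(k-1)}$ has these properties on $|z|\le\rho_{k-1}$, and its first $k-1$ coefficients are even. Let $S_k$ be $-1/2$ times the odd part of its $k$th coefficient, and define $F^{(k)}$ by
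\[
Xe^{-iF^{(k)}}=e^{iz^kS_k}Xe^{-iF^{(k-1)}}e^{-iz^kS_k}=Xe^{-iz^kS_k}e^{-iF^{(k-1)}}e^{-iz^kS_k}.
\]
Its first $k$ coefficients are even. On $|z|\le\rho_k=\rho_{k-1}/10$, the Schwarz lemma gives $\|F^{(k-1)}\|\le1/100$, and Cauchy's estimate gives $\|z^kS_k\|\le10^{-k}/20$. The induction therefore continues.

After $m$ steps, with $W_1=e^{-izS_1}\cdots e^{-iz^mS_m}$,
\begin{equation}
W_1^{-1}U_\Lambda W_1=Xe^{-iF},\qquad F(z)=zH_\Lambda+\sum_{k=2}^mz^kF_k+O\big(|z/\rho_m|^{m+1}\big)
\label{eq:stage1}
\end{equation}
for $|z|\le\rho_m/2$. The $F_k$ are even, and $\|F_k\|\le\rho_m^{-k}/10$.

\paragraph{Normal form:}
Say that an operator has \emph{order $k$} if it is a sum of even terms, each involving at most $6k$ modes whose centers lie in an interval of length $3kR$. Even operators in disjoint sets of modes commute. Orders therefore add under commutators. They are also preserved by the decomposition into frequencies of $H_\Lambda$.

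Each $F_k$ is a sum of at most $N4^{k+1}$ even Pauli strings, with coefficients bounded by $\|F_k\|$. Each string is a product of at most $2k+2$ nearby Majoranas. The decoupled Majoranas do not occur, because the string commutes with $\sigma^z_{\pm n}$. Expand each factor $a_x$ in modes, discard the modes with $|x_k-x|>R$, and take the Hermitian part. For $2\le k\le m$ this produces an operator $F_k'$ of order $k-1$. By (L),
\[
\|F_k-F'_k\|\le e^{C\ell^2}e^{-cR}\le e^{-c\ell^3}.
\]
Put $G^{(0)}(z)=H_\Lambda+\sum_{k=1}^{m-1}z^kF_{k+1}'$. Then $\|G^{(0)}-H_\Lambda\|\le1$ on $|z|\le\rho_0'=\rho_m^2/4$.

Suppose inductively that $\|G^{(k-1)}-H_\Lambda\|\le1$ on $|z|\le\rho'_{k-1}$, that the coefficient of each $z^l$ with $l\ge1$ has order $l$, and that those with $l<k$ commute with $H_\Lambda$. Write the coefficient of $z^k$ as $V=\sum_\omega V_\omega$, where $[H_\Lambda,V_\omega]=\omega V_\omega$, and set
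\[
S_k'=\sum_{\omega\ne0}\frac{V_\omega}{i\omega},\qquad G^{(k)}=e^{iz^kS_k'}G^{(k-1)}e^{-iz^kS_k'} .
\]
The operator $S_k'$ is Hermitian and has order $k$. The coefficient of $z^k$ in $G^{(k)}$ is $V_0$.

There are at most $(N+1)^{6k}$ frequencies, and $\|V_\omega\|\le\|V\|\le(\rho'_{k-1})^{-k}$. By (D), each nonzero frequency has modulus at least $N^{-6bk}$. Hence $\|S_k'\|\le N^{C_2k}(\rho'_{k-1})^{-k}$ for a constant $C_2$. On $|z|\le\rho_k'=\rho'_{k-1}N^{-C_2-2}$ we get $\|z^kS_k'\|\le N^{-2k}$. Using the Schwarz lemma and $\|H_\Lambda\|\le CN$,
\[
\|G^{(k)}-H_\Lambda\|\le N^{-2}+CN\cdot N^{-2}\le1 .
\]
This closes the induction.

The final radius obeys $\rho_m'\ge N^{-Cm}$. Since $N\le5\ell^4$, we can fix $c_0$ so that $J/\rho_m'\le J^{1/2}$. Truncating at order $m$ any function that is analytic and bounded by a constant on $|z|\le\rho'_m$ then costs $O(J^{m/2})$ at $z=J$. The errors $e^{-c\ell^3}$ are much smaller.

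Put $W_2=e^{-izS_1'}\cdots e^{-iz^mS_m'}$. At $z=J$ both $W_1$ and $W_2$ are unitary, and by the Schwarz lemma they are within $CJ^{1/2}$ of the identity. We have shown that
\begin{equation}
W_2^{-1}F(J)W_2=(\text{a polynomial in the }\mu_k)+O(J^{m/2}).
\label{eq:stage2}
\end{equation}

Let $O^{(R)}$ be the infinite-time average of $Z^{(R)}$ under $H_\Lambda$. It is $R$-local and lies within $e^{-c\ell^3}$ of $O_n$. It equals $\tau$ times a polynomial in the $\mu_k$, so it commutes with every $\mu_k$. Define $\tilde O=W_1W_2O^{(R)}W_2^{-1}W_1^{-1}$ at $z=J$. Since $W_2$ is even and $O^{(R)}$ is odd, Eqs.~\eqref{eq:stage1} and \eqref{eq:stage2} give
\begin{equation}
\|U_\Lambda^\dagger\tilde OU_\Lambda+\tilde O\|\le CJ^{m/2},\qquad\|\tilde O-O_n\|\le CJ^{1/2}.
\label{eq:mode}
\end{equation}

\paragraph{Removing the box:}
It remains to show that $\tilde O$ does not feel the ends of $\Lambda$. Consider the commutator of an $R'$-local operator with one term of order $k$. If the centers of that term all lie to the left of $-R'$, or all to the right of $R'$, the commutator vanishes. Otherwise they all lie in $|x|\le R'+3kR$, and the commutator is $(R'+3kR)$-local.

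The degree-$m$ Taylor polynomial of $W_2O^{(R)}W_2^{-1}$ is thus $(3m+1)R$-local, and $(3m+1)R\le n/2$. Evaluate it at $z=J$ and average it over conjugation by Pauli matrices on the sites $|i|\ge n/2$. By Lemma~\ref{l:loc}(b) this changes it by at most $Ne^{-cn}$. The result $O'$ is supported on $|i|<n/2$.

Let $O''$ be the degree-$m$ Taylor polynomial of $W_1(z)O'W_1(z)^{-1}$, evaluated at $z=J$. By admissibility it is supported on $|i|\le n/2+m$. Moreover $\|O''-\tilde O\|\le CJ^{m/2}$.

One period enlarges a support by at most three sites on each side, so $U^\dagger O''U=U_\Lambda^\dagger O''U_\Lambda$ exactly. Equation~\eqref{eq:mode} now gives $\|U^\dagger O''U+O''\|\le CJ^{m/2}$. Iterating,
\[
\|U^{-t}O_nU^t-(-1)^tO_n\|\le CJ^{1/2}+C|t|J^{m/2}.
\]
Choose the constant in $T_*$ so that $T_*\le J^{-(m-1)/2}$. This proves Proposition~\ref{p:two}. \hfill$\square$

\vspace{2mm}
{\bf Matching bounds on the plateau}---We can now prove the theorem.

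\paragraph{Lower bound:}
Let $\lambda<\lambda_c$, $n=\lceil\ell^4\rceil$ and $T\le T_*$. Time averaging is an orthogonal projection, so $\langle O_n,\sigma_0^z\rangle=\|O_n\|_2^2$. On $\G_n$, Proposition~\ref{p:two} gives $\langle O_n,\bar\sigma_T\rangle=\|O_n\|_2^2+O(J^{1/2})$. As in Mazur's inequality~\cite{mazur},
\[
\A_T\ge2\langle O_n,\bar\sigma_T\rangle-\|O_n\|_2^2\ge\|O_n\|_2^2-CJ^{1/2}.
\]
By Eq.~\eqref{eq:limit}, $\liminf\E\A_T\ge\A(\lambda)$. For $\lambda>\lambda_c$ this bound is trivial.

On the event in Eq.~\eqref{eq:pos}, Proposition~\ref{p:two} also gives
\[
\|\sigma_0^z(t)-(-1)^t\sigma_0^z\|\le4\eta/5+CJ^{1/2}\qquad\text{for }t\le T_* .
\]
This completes part (ii).

\paragraph{Upper bound:}
Now take any $\lambda\ne\lambda_c$, fix a large $n$, and let $J\to0$. For $O$ supported in $\Lambda$, expanding the $O(n)$ gates that act on it gives
\[
U^{-2}OU^2=O+2iJ[H,O]+O(J^2n^2\|O\|).
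\]
Apply this to $O=Z_\Lambda(u)$, use Eq.~\eqref{eq:bdry}, and sum the errors over double periods. Odd times follow from $U^{-1}\sigma_0^zU=-\sigma_0^z+O(J)$. On $\G_n$, for $t\le s/J$, we find
\[
\|(-1)^t\sigma_0^z(t)-Z_\Lambda(Jt)\|\le C(s+1)(Jn^2+e^{-cn}).
\]
Take $s=e^{\log^4n}$ and $T_0=\lfloor s/J\rfloor$. With Eq.~\eqref{eq:boxavg}, we obtain $\|\bar\sigma_{T_0}-O_n\|\le1/n$ on $\G_n$ for all small $J$.

Splitting an average over $T$ periods into blocks of length $T_0$ gives $\|\bar\sigma_T\|_2\le\|\bar\sigma_{T_0}\|_2+T_0/T$. If $JT\to\infty$, then $T_0/T\to0$, and so
\[
\limsup_{J\to0}\E\A_T\le\E\|O_n\|_2^2+C/n .
\]
Letting $n\to\infty$ gives $\limsup\E\A_T\le\A(\lambda)$, with no upper restriction on $T$. Parts (i) and (iii) follow. \hfill$\square$

\vspace{2mm}
{\bf Edges, initial states and avalanches}---The theorem bears on each of the objections of KMS to the short-range model.

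\paragraph{Edges:}
The limit $\A(\lambda)$ is the same for open, periodic and infinite chains. At high frequency the plateau is therefore a bulk effect.

\paragraph{Initial states:}
Part (ii) is an operator-norm bound, and it applies at every bulk site. An expected fraction of at least $\kappa$ of the spins thus oscillates with amplitude at least $1-\eta$, starting from every $\sigma^z$ product state. No low-temperature mechanism is needed. The other spins may well show the dependence on the initial state that KMS report.

\paragraph{Avalanches:}
The zero-energy Lyapunov exponent is $|\log(\lambda/\lambda_c)|$, so the theorem covers arbitrarily long localization lengths. Avalanche arguments~\cite{dh17,crowley} predict eventual thermalization in that range. Our result does not exclude this. It shows that no mechanism can lower the plateau by a fixed amount before $T_*$.

\vspace{2mm}
{\bf Summary}---In the high-frequency limit, the kicked Ising chain has a nonzero infinite-temperature subharmonic plateau for $\epsilon<2\exp(\E\log J_i)$ and none beyond. The plateau equals that of the static chain and lasts for a quasi-polynomial time. This replaces the heuristic criterion $\epsilon\lesssim\delta J$ by an exact boundary with a proof.

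We do not prove the infinite lifetime asserted in Ref.~\cite{reply}, and we do not treat the line $\lambda=\lambda_c$, eigenstate mutual information or the long-range model. The points simulated in Ref.~\cite{reply} have $\lambda\le1/2$, so the rays through them lie well inside the ordered region. Our constants are not explicit, however, and the theorem makes no claim about a particular value such as $J=0.15$.

\end{document}
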